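\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ssl}{{\mathfrak{sl}}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
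\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\title[Degenerations of classical $r$-matrices]{Degenerations of elliptic and trigonometric solutions of the classical Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all trigonometric solutions of the classical Yang-Baxter equation that are limits of elliptic ones, with arbitrary gauge transformations allowed before passing to the limit. We also find all degenerations between trigonometric solutions, for every simple Lie algebra. We show that the corresponding problem for rational limits contains the smoothability problem for finite-dimensional commutative algebras, and that in rank $\ge 6$ some rational solutions are not limits of elliptic or trigonometric ones.
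\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$ throughout.

Let $\g$ be a simple Lie algebra, let $G=\Aut(\g)$, and let $\Om\in\g\ot\g$ be the Casimir element of the Killing form. By an {\it $r$-matrix} we mean a germ at the origin of a $\g\ot\g$-valued meromorphic function $r(x,y)$ satisfying $r^{21}(y,x)=-r(x,y)$ and the classical Yang-Baxter equation
\begin{equation}\label{CYBE}
[r^{12}(x_1,x_2),r^{13}(x_1,x_3)+r^{23}(x_2,x_3)]+[r^{13}(x_1,x_3),r^{23}(x_2,x_3)]=0,
\end{equation}
such that $(x-y)r(x,y)$ is holomorphic and restricts to $b(x)\Om$ on the diagonal, with $b(0)\neq0$. This is the standard local form of a nondegenerate unitary solution (see \cite{BD1}, \cite{BD2}). The $r$-matrices {\it equivalent} to $r$ are
\begin{equation}\label{equiv-eq}
\la\cdot(\phi(x)\ot\phi(y))\,r(f(x),f(y)),
\end{equation}
where $\la\in\C^*$, $\phi$ is a holomorphic germ with values in $G$, and $f$ is a change of coordinate with $f(0)=0$.

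Recall that Belavin and Drinfeld divided $r$-matrices into elliptic, trigonometric and rational ones. Elliptic $r$-matrices exist only for $\g=\ssl_n$. They depend on an elliptic curve and on an element $k\in(\Z/n)^*$, defined up to sign, which we call the {\it type}. Every trigonometric $r$-matrix is equivalent to a solution $r_{\tau,s}$ given by an explicit formula. Here $\tau:\Ga_1\to\Ga_2$ is a bijection between two sets of vertices of an affine Dynkin diagram, and $s$ lies in an affine subspace $S_\tau\sub\bigwedge^2\h$, where $\h$ is the corresponding Cartan subalgebra (see Sec.\ \ref{BD-sec}). Rational solutions were studied by Stolin \cite{St}.

We write $r_\nu\to r$ if every Taylor coefficient of $(x-y)r_\nu$ converges to that of $(x-y)r$. Let us say that $r$ is a {\it degeneration} of a given class of $r$-matrices if $r_\nu\to r$ for some $r_\nu$ equivalent to members of this class. No restriction is placed on the equivalences, which may diverge as $\nu\to\infty$. The problem of understanding the degenerations of elliptic $r$-matrices is the subject of the memoir \cite{BK} of Burban and Kreussler. Our first result solves it for trigonometric limits.

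Let $\h\sub\ssl_n$ be the diagonal subalgebra and let $T$ be the automorphism $e_{ab}\mapsto e_{a+1,b+1}$, where the indices are in $\Z/n$. We number the vertices of the diagram $A^{(1)}_{n-1}$ by $\Z/n$. For $k\in(\Z/n)^*$ the operator $T^k-1$ is invertible on $\h$, and we set
$$s_k=\frac12\Bigl(\frac{T^k+1}{T^k-1}\ot1\Bigr)\Om_0\in{\bigwedge}^2\h,$$
where $\Om_0$ is the component of $\Om$ in $\h\ot\h$.

\medskip

\noindent
{\bf Theorem A}. {\it A trigonometric $r$-matrix for $\ssl_n$ is a degeneration of elliptic $r$-matrices of type $\pm k$ if and only if it is equivalent to $r_{\tau,s_k}$, where $\tau$ is the restriction of the rotation $a\mapsto a+k$ of the diagram $A^{(1)}_{n-1}$ to a proper (possibly empty) set of vertices.}

\medskip

In particular, for each $n$ there are only finitely many trigonometric degenerations up to equivalence. For $n\ge3$ the standard trigonometric solution, with $\Ga_1=\emptyset$ and $s=0$, is not among them (see Remark \ref{standard-rem}).

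The earlier results on this problem that we know of are constructions of degenerations. Antonov, Hasegawa and Zabrodin \cite{AHZ} and Smirnov \cite{Sm} obtained nonstandard limits by means of singular gauge transformations. Polishchuk \cite{P1}, \cite{P2} attached $r$-matrices to simple bundles on elliptic curves and on cycles of projective lines. Families of such solutions over Weierstrass cubics were constructed and computed in \cite{BK}, \cite{BH} and \cite{BGS}. Rotations of $A^{(1)}_{n-1}$ already occur in \cite{P2} and in Fr{\o}nsdal's description of elliptic solutions as deformations of trigonometric ones \cite{Fr}, so the ``if'' part of Theorem A is in substance known. The new assertion is that there are no other trigonometric limits.

The same method gives all degenerations between trigonometric solutions, for any $\g$.

\medskip

\noindent
{\bf Theorem B}. {\it Fix $\tau:\Ga_1\to\Ga_2$ and a subset $\Sigma\sub S_\tau$. A trigonometric $r$-matrix is a degeneration of the solutions $(r_{\tau,s})_{s\in\Sigma}$ if and only if it is equivalent to $r_{\tau|_I,s}$ for some $I\sub\Ga_1$ and some $s$ in the closure of $\Sigma$ in the classical topology.}

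\medskip

An elliptic $r$-matrix can be a limit only of elliptic ones, and up to conjugation there are finitely many $\tau$. Thus, Theorems A and B describe every way in which a sequence of non-rational $r$-matrices can have a trigonometric limit, and by Proposition \ref{cont-prop} a sequence of rational ones never does.

The difficulty in both theorems is to control the equivalences \eqref{equiv-eq}, which form an infinite-dimensional group. We first use a normalization from \cite{BD2} to reduce them to $G\times\C^*$. A normalized $r$-matrix satisfies an autonomous differential equation, and this implies that its poles and monodromy vary continuously. The monodromy of the approximating solutions lies in a closed conjugacy class, whose stabilizer is a torus up to finite index. Hence only conjugation by this torus can contribute to the limit.

For rational limits the situation is different. Let $A$ be a commutative associative unital algebra of dimension $n\ge3$. It is called {\it smoothable} if its multiplication is a limit of multiplications with the same unit that define algebras isomorphic to $\C^n$. Choose a maximal ideal ${\mathfrak m}\sub A$. Let $\pi_A\in\End(A\ot A)$ be zero on $1\ot A+A\ot1$, and let
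$$\pi_A(a\ot b)=1\ot ab-ab\ot1 \ \text{ for } a,b\in{\mathfrak m}.$$
Denote by $P$ the permutation of factors and by $\pr$ the projection from $\End(A\ot A)$ to $\ssl(A)\ot\ssl(A)$. Then
$$r_A(x,y)=\frac1{2n}\pr\Bigl(\frac{P}{x-y}+\pi_A\Bigr)$$
is a rational $r$-matrix, whose equivalence class does not depend on ${\mathfrak m}$ (see Lemma \ref{rA-lem}).

\medskip

\noindent
{\bf Theorem C}. {\it (i) The $r$-matrix $r_A$ is a degeneration of elliptic $r$-matrices of type $\pm1$ if and only if $A$ is smoothable.

\noindent (ii) For every simple Lie algebra of rank $\ge6$ there exist rational $r$-matrices that are not degenerations of elliptic or trigonometric ones.}

\medskip

All algebras of dimension $\le7$ are smoothable, while non-smoothable ones exist in every dimension $\ge8$ (see \cite{CEVV}). We do not give a list of all rational degenerations. By part (i), such a list would have to include a description of smoothable algebras, and no explicit description is known. We do prove a necessary condition valid for all types in Proposition \ref{null-prop}. The question answered in part (ii) is an analog, with spectral parameter, of the problem of boundary solutions studied by Gerstenhaber and Giaquinto \cite{GG}.

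The proof of (i) recovers an algebra from the constant term of an elliptic $r$-matrix, by restricting it to a hyperplane section of an elliptic normal curve. The idea of reading off structure constants in this way is due to Fisher and Radi\v{c}evi\'c \cite{FR}, \cite{Rad}, who work with free resolutions. The formula we need is derived below using theta functions.

\section{Preliminaries}

\subsection{Normalized $r$-matrices}

Let $\mu:\g\ot\g\to\g$ be the bracket, and let $Q$ be the symmetric bilinear operation on $\g\ot\g$ given by $Q(a\ot b,a'\ot b')=[a,a']\ot[b,b']$. Since the Casimir operator acts on $\g$ as the identity, we have
\begin{equation}\label{mu-eq}
\mu((\ad w\ot1)\Om)=w \ \text{ for } w\in\g.
\end{equation}
For an $r$-matrix of the form
\begin{equation}\label{rho-eq}
r(x,y)=\frac{\Om}{x-y}+\rho(x,y)
\end{equation}
with $\rho$ holomorphic, set $\eta(x)=\mu(\rho(x,x))$. We call $r$ {\it normalized} if it has this form and $\eta=0$. For $g\in G$ we write $g\cdot r=(g\ot g)r$. The following lemma is the argument of \cite{BD2}, with attention paid to continuity.

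\begin{lemma}\label{norm-lem}
(i) An $r$-matrix of the form \eqref{rho-eq} satisfies
\begin{equation}\label{PDE-eq}
\partial_xr=[\eta(x)\ot1,r]+Q(r,r), \ \ \ \partial_yr=[1\ot\eta(y),r]-Q(r,r).
\end{equation}
In particular, a normalized $r$-matrix depends only on $z=x-y$, and
\begin{equation}\label{ODE-eq}
r'(z)=Q(r(z),r(z)).
\end{equation}

\noindent
(ii) For every $r$-matrix $r$ there is a unique transformation \eqref{equiv-eq} with $\la=1$ and $\phi(0)=1$ taking $r$ to a normalized $r$-matrix $\ov r$. If $r_\nu\to r$ then $\ov r_\nu\to\ov r$.

\noindent
(iii) The normalized $r$-matrices equivalent to a normalized $r(z)$ are $\la\, g\cdot r(\la z)$, where $g\in G$, $\la\in\C^*$.
\end{lemma}

\begin{proof}
(i) Let $x_1,x_2\to x$ and set $x_3=y$ in \eqref{CYBE}. By the invariance of $\Om$, we get
$$[\Om^{12},\partial_xr^{13}]+[\rho^{12}(x,x),r^{13}+r^{23}]+[r^{13},r^{23}]=0,$$
where $r=r(x,y)$. Applying $\mu\ot1$ and using \eqref{mu-eq} gives the first equation. The second follows from it by unitarity.

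\noindent
(ii) The form \eqref{rho-eq} is achieved exactly when $f'=b\circ f$. Once $r$ has this form, a gauge transformation with $\phi'\phi^{-1}=\ad w$ replaces $\rho(x,x)$ by
\begin{equation}\label{gauge-eq}
(\phi\ot\phi)\rho(x,x)+(\ad w\ot1)\Om,
\end{equation}
and hence replaces $\eta$ by $\phi(\eta)+w$. So the result is normalized exactly when $\phi'=-\phi\circ\ad\eta$. The two differential equations determine $f$ and $\phi$. Solving them in power series, we see that each coefficient of $\ov r$ is a polynomial in $b(0)^{-1}$ and finitely many Taylor coefficients of $(x-y)r$.

\noindent
(iii) The condition on the polar part forces $f(x)=\la x$, and then \eqref{gauge-eq} forces $w=0$.
\end{proof}

A fixed transformation \eqref{equiv-eq} preserves convergence. Hence, $r$ is a degeneration of a class of $r$-matrices if and only if $\ov r$ is a limit of {\it normalized} $r$-matrices equivalent to members of this class. We denote by $\RR$ the set of normalized $r$-matrices and write their expansions as
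$$r(z)=\frac\Om z+\sum_{m\ge0}c_mz^m.$$

\begin{lemma}\label{finite-lem}
(i) Each $c_m$ is given by a universal polynomial in $(c_0,c_1)$. If $\g\not\simeq\ssl_2$, it is given by a universal polynomial in $c_0$.

\noindent
(ii) If $(c_0,c_1)$ stays in a bounded set, then the functions $r(z)-\Om/z$ are holomorphic and uniformly bounded on a fixed disc $|z|<\eps$.

\noindent
(iii) The map $r\mapsto(c_0,c_1)$ identifies $\RR$ with a Zariski closed subset of $(\g\ot\g)^{\oplus2}$, and convergence in $\RR$ with convergence in the classical topology.
\end{lemma}

\begin{proof}
Set $L=2Q(\Om,\cdot)$. Equation \eqref{ODE-eq} gives
\begin{equation}\label{rec-eq}
(m-L)c_m=\sum_{i+j=m-1}Q(c_i,c_j).
\end{equation}
The operator $L+2$ is the Casimir operator of $\g\ot\g$. Its eigenvalues are real, and the largest one corresponds to twice the highest root. Hence the largest eigenvalue of $L$ is $2/h^\vee$, where $h^\vee$ is the dual Coxeter number. Thus $m-L$ is invertible for $m\ge2$, and also for $m=1$ if $\g\not\simeq\ssl_2$. This proves (i).

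By \eqref{rec-eq}, there is a constant $K$ such that
$$\|c_m\|\le\frac Km\sum_{i+j=m-1}\|c_i\|\,\|c_j\| \ \text{ for } m\ge2.$$
So if $K\|c_m\|\le M^{m+1}$ holds for $m=0,1$, then by induction it holds for all $m$. This proves (ii). It also shows that the series defined by \eqref{rec-eq} for $m\ge2$ converges for arbitrary $(c_0,c_1)$. The condition that its sum is a normalized $r$-matrix is a system of polynomial equations on the coefficients, which proves (iii).
\end{proof}

\subsection{Poles and monodromy}\label{poles-sec}

We will use the following results of \cite[Sec.\ 4, 5]{BD1}.

Every $r\in\RR$ extends to a meromorphic function on $\C$. Its poles are simple and form a discrete subgroup $\La(r)\sub\C$. There is a homomorphism $\La(r)\to G$, $\ga\mapsto M_\ga(r)$, which we call the {\it monodromy}, such that
\begin{equation}\label{monod-eq}
r(z+\ga)=(M_\ga(r)\ot1)\,r(z).
\end{equation}
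The $r$-matrix is rational, trigonometric or elliptic according as $\La(r)$ has rank $0$, $1$ or $2$.

In the elliptic case $\g\simeq\ssl_n$, and the monodromies along a basis of $\La(r)$ are conjugations by two matrices whose commutator is a primitive $n$th root of unity $e^{2\pi ik/n}$. The type of $r$ is $\pm k$; it does not depend on the basis. Conversely, given a lattice with a basis and two such matrices, there is a unique meromorphic function satisfying \eqref{monod-eq} that has simple poles on the lattice, no other poles, and residue $\Om$ at $0$. This function is an $r$-matrix, first found by Belavin. It is normalized: by uniqueness, $\eta$ is fixed by the monodromy, which has no nonzero invariants in $\g$.

Let $\si$ be the automorphism $e_{ab}\mapsto e^{2\pi i(b-a)/n}e_{ab}$ of $\ssl_n$. A pair of matrices as above is determined by its commutator, up to conjugation and rescaling, and an outer automorphism inverts the commutator. So for an $r$-matrix of type $\pm k$, the pair of monodromies along any basis is $G$-conjugate to $(\si,T^k)$.

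\subsection{Belavin-Drinfeld solutions}\label{BD-sec}

We refer to \cite[Sec.\ 6]{BD1} and \cite[Ch.\ 8]{Kac} for the facts recalled here. Let $\si\in G$ be a Coxeter automorphism, inner or outer, and let $h$ be its order. For $\ssl_n$, an example is the automorphism $\si$ above. Let $\g_j$, for $j\in\Z/h$, be the eigenspace of $\si$ with the eigenvalue $e^{2\pi ij/h}$, and let $\Om_j$ be the component of $\Om$ in $\g_j\ot\g_{-j}$. Then $\h=\g_0$ is the Lie algebra of a torus $H\sub G$.

The set $\Ga$ of weights of $\h$ in $\g_1$ is the set of vertices of an affine Dynkin diagram. These weights have multiplicity one and satisfy $(\al,\al)>0$. They span $\h^*$ and are subject to a single linear relation, which has positive coefficients. For $j\ge1$ the space $\g_j$ is spanned by commutators of $j$ elements of $\g_1$. We fix weight vectors $e_\al\in\g_1$. In the above example $\Ga=\Z/n$ and $e_a=e_{a,a+1}$.

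An {\it admissible triple} consists of subsets $\Ga_1,\Ga_2\sub\Ga$ and a bijection $\tau:\Ga_1\to\Ga_2$ that preserves scalar products and has no cycles. We denote by $S_\tau$ the affine space of $s\in\bigwedge^2\h$ such that
\begin{equation}\label{s-eq}
(\tau\al\ot1)(s+\Om_0/2)=(\al\ot1)(s-\Om_0/2) \ \text{ for } \al\in\Ga_1.
\end{equation}
The subalgebra generated by $(e_\al)_{\al\in\Ga_1}$ is a sum of one-dimensional weight spaces of $\h$ in $\g_1,\ldots,\g_{h-1}$. For $t\in\C^{\Ga_1}$, let $\theta_t$ be the homomorphism from this subalgebra to $\g$ sending $e_\al$ to $t_\al e_{\tau\al}$. We extend it by zero on the remaining weight spaces to a nilpotent operator on $\g$. Set
$$p(z)=\frac{\Om_0}2+\frac1{e^z-1}\sum_{j=0}^{h-1}e^{jz/h}\Om_j,$$
\begin{equation}\label{BD-eq}
r_{\tau,s,t}(z)=s+p(z)-\sum_{m\ge1}\sum_{j=1}^{h-1}\Bigl(e^{jz/h}(\theta_t^m\ot1)\Om_j-e^{-jz/h}(1\ot\theta_t^m)\Om_{-j}\Bigr),
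\end{equation}
and let $r_{\tau,s}$ be this function for $t=(1,\ldots,1)$. By \cite[Thm.\ 6.1]{BD1}, $r_{\tau,s}$ is a trigonometric $r$-matrix for every $s\in S_\tau$, and every trigonometric $r$-matrix is equivalent to one of these.

\begin{lemma}\label{BD-lem}
(i) The torus $H$ acts on the functions $r_{\tau,s,t}$ by multiplying $t_\al$ by the character $\tau\al-\al$. If $I\sub\Ga_1$ is the support of $t$, then $r_{\tau,s,t}$ is $H$-conjugate to $r_{\tau|_I,s}$.

\noindent
(ii) There is an element $v\in\h$, depending only on $\si$, such that $\ov r_{\tau,s,t}(z)=(e^{z\ad v}\ot1)\,r_{\tau,s,t}(z)$. The monodromy $\ov\si=e^{2\pi i\ad v}\si$ of this $r$-matrix along $2\pi i$ is semisimple, and its fixed subalgebra is $\h$.
\end{lemma}

\begin{proof}
(i) The first assertion is clear from \eqref{BD-eq}. For the second it is enough to check that the elements $\tau\al-\al$, where $\al\in\Ga_1$, are linearly independent in $\h^*$. A relation between them gives a relation between the elements of $\Ga$ with zero sum of coefficients, which must be trivial. Since $\tau$ has no cycles, the original relation is trivial too.

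\noindent
(ii) Let us compute $\eta$ for $r_{\tau,s,t}$. The element $\mu((\theta_t^m\ot1)\Om_j)$ lies in $\h$, and its scalar product with $y\in\h$ is the trace of $\ad y\circ\theta_t^m$ on $\g_j$. In a weight basis $\theta_t^m$ sends each basis vector to a multiple of a basis vector. Being nilpotent, it has zero diagonal, so this trace vanishes. The same holds for the transposed terms, and $\mu(s)=0$. Thus $\eta$ is the same as for $p(z)$, and it lies in $\h$.

Set $v=-\eta$. The normalizing gauge transformation is $e^{x\ad v}$. Adding the two equations \eqref{PDE-eq}, we see that $r_{\tau,s,t}$ commutes with $v\ot1+1\ot v$. This gives the formulas for $\ov r_{\tau,s,t}$ and $\ov\si$.

For $\operatorname{Re}z\to-\infty$ we have $p(z)=-\Om_0/2-e^{z/h}\Om_1+O(e^{2z/h})$. Comparing the coefficients of $e^{z/h}$ in the equation $p'=[\eta\ot1,p]+Q(p,p)$, we get
\begin{equation}\label{v-eq}
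1/h+\al(v)=(\al,\al)>0 \ \text{ for } \al\in\Ga.
\end{equation}
Let $\beta$ be a weight of $\h$ in $\g_j$, where $1\le j\le h-1$. Then $\beta$ is a sum of $j$ elements of $\Ga$, while $-\beta$ is a sum of $h-j$ elements of $\Ga$. So \eqref{v-eq} gives $0<j/h+\beta(v)<1$. Since $\ov\si$ acts on the corresponding weight space by $\exp(2\pi i(j/h+\beta(v)))$, the assertion follows.
\end{proof}

\section{Trigonometric degenerations}

\subsection{Reduction to a torus}

\begin{prop}\label{cont-prop}
Assume that $r_\nu\to r$ in $\RR$.

\noindent
(i) There is $\eps>0$ such that none of the functions $r_\nu$, $r$ has a pole with $0<|z|<\eps$. One has $r_\nu\to r$ uniformly on compact subsets of $\C\setminus\La(r)$. In particular, a finite limit of poles of $r_\nu$ belongs to $\La(r)$.

\noindent
(ii) For every $\ga\in\La(r)$ there exist $\ga_\nu\in\La(r_\nu)$ such that $\ga_\nu\to\ga$ and $M_{\ga_\nu}(r_\nu)\to M_\ga(r)$. If $\ga$ is primitive, then so is $\ga_\nu$ for large $\nu$.

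\noindent
(iii) For large $\nu$ the rank of $\La(r_\nu)$ is at least the rank of $\La(r)$.
\end{prop}

\begin{proof}
(i) The first assertion follows from Lemma \ref{finite-lem}(ii). Let $U$ be the set of points of $\C\setminus\La(r)$ having a neighborhood on which $r_\nu$ is holomorphic for large $\nu$ and converges uniformly to $r$. This set is open, and by the same lemma it contains a punctured disc around $0$.

Let $z_0\notin\La(r)$ be in the closure of $U$. There is $\delta>0$ such that the solutions of \eqref{ODE-eq} with initial value close to $r(z_0)$ exist on the disc of radius $\delta$ around the initial point, and depend continuously on the initial value. Taking the initial point in $U$ and close to $z_0$, we get $z_0\in U$. Since $\C\setminus\La(r)$ is connected, it is equal to $U$.

\noindent
(ii) Take a circle around $\ga$ of any radius $<\eps/2$. By (i), the integral of $r_\nu$ over it converges to $2\pi i(M_\ga(r)\ot1)\Om\neq0$. So for large $\nu$ the circle encloses a pole $\ga_\nu$ of $r_\nu$. There is only one such pole, since $\La(r_\nu)$ is a group. The convergence of residues now gives the convergence of monodromies.

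Suppose that $\ga_\nu/m_\nu\in\La(r_\nu)$, with integers $m_\nu\ge2$, for infinitely many $\nu$. Since $|\ga_\nu|/m_\nu\ge\eps$, we can assume that $m_\nu=m$ is constant. Then $\ga/m\in\La(r)$ by (i), so $\ga$ is not primitive.

\noindent
(iii) Apply (ii) to a basis of $\La(r)$.
\end{proof}

\begin{lemma}\label{torus-lem}
Let $\varsigma\in G$ be a semisimple element with centralizer $Z$. Let $r_\nu\in\RR$ be such that $2\pi i\in\La(r_\nu)$ and $M_{2\pi i}(r_\nu)=\varsigma$. Assume that $g_\nu\cdot r_\nu\to r$ for some $g_\nu\in G$. Then, after passing to a subsequence, there exist $d_\nu$ in the identity component $Z^0$ such that $d_\nu\cdot r_\nu$ converges to a $G$-conjugate of $r$.
\end{lemma}

\begin{proof}
By Proposition \ref{cont-prop}, we have $2\pi i\in\La(r)$ and $g_\nu\varsigma g_\nu^{-1}\to M_{2\pi i}(r)$. The conjugacy class of a semisimple element is closed (see \cite[Thm.\ 9.2]{Bor}), and it is isomorphic to $G/Z$. Hence the cosets $g_\nu Z$ converge, so we can write $g_\nu=g'_\nu d_\nu$ with $d_\nu\in Z$ and $g'_\nu\to g\in G$. Passing to a subsequence, we can assume that all $d_\nu$ lie in one component of $Z$. Multiplying $g'_\nu$ by a fixed element of $Z$, we can assume that this component is $Z^0$. Then $d_\nu\cdot r_\nu\to g^{-1}\cdot r$.
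\end{proof}

\subsection{Degenerations of elliptic solutions}\label{ell-sec}

Let $\g=\ssl_n$, let $\si$ be as in Sec.\ \ref{poles-sec}, and fix $k\in(\Z/n)^*$. Note that
$$s_k+\frac{\Om_0}2=\Bigl(\frac{T^k}{T^k-1}\ot1\Bigr)\Om_0, \ \ \ s_k-\frac{\Om_0}2=\Bigl(\frac1{T^k-1}\ot1\Bigr)\Om_0.$$
So for $s=s_k$ equation \eqref{s-eq} says that $\tau\al=\al\circ T^{-k}$, i.e., that $\tau$ is a restriction of the rotation $a\mapsto a+k$. Such a restriction is admissible exactly when $\Ga_1\neq\Ga$.

For $t\in\C^{\Z/n}$ set $q=\prod_at_a$. Define an operator $\theta_t$ on $\g$ by
$$\theta_t(e_{a,a+j})=t_at_{a+1}\cdots t_{a+j-1}\,e_{a+k,a+k+j} \ \text{ for } 1\le j\le n-1, \ \ \ \theta_t|_\h=qT^k,$$
and consider the series
\begin{equation}\label{family-eq}
E_t(z)=s_k+p(z)-\sum_{m\ge1}\sum_{j=1}^n\Bigl(\frac{e^{jz/n}}{1-q^me^z}(\theta_t^m\ot1)\Om_j-\frac{e^{-jz/n}}{1-q^me^{-z}}(1\ot\theta_t^m)\Om_{-j}\Bigr).
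\end{equation}
Since $k$ generates $\Z/n$, the operator $\theta_t^n$ acts on $\g_j$ by $q^j$ for $1\le j\le n$. Hence the series converges locally uniformly for $|q|<1$, away from the poles of its terms.

\begin{lemma}\label{family-lem}
(i) If $q=e^{-\om}$ with $\operatorname{Re}\om>0$, then $E_t$ is a normalized elliptic $r$-matrix of type $\pm k$. For $t=(u,\ldots,u)$, where $u=e^{-\om/n}$, it has the lattice of poles $2\pi i\Z+\om\Z$ and the monodromies $\si$, $T^k$ along $2\pi i$, $\om$. The functions $E_t$ with a given $q\neq0$ form one $H$-orbit.

\noindent
(ii) If $q=0$, then $E_t$ is $H$-conjugate to $r_{\tau,s_k}$, where $\tau$ is the restriction of the rotation to the support of $t$.

\noindent
(iii) Let $(f_a)$ be the basis of $\g_{-1}$ dual to $(e_a)$. The coefficient of $e_{a+k}\ot f_a$ in $E_t(z)$ has the form $t_aF(z,q)$. For $z\notin2\pi i\Z$ the function $F$ is holomorphic near $q=0$, and $F(z,0)\neq0$.
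\end{lemma}

\begin{proof}
(i) Conjugation by $H$ multiplies $t_a$ by the ratio of the characters of $e_{a+k}$ and $e_a$. Since $T^k-1$ is invertible on $\h$, this action is transitive on the set of $t$ with a given nonzero product. So it is enough to consider $t=(u,\ldots,u)$. In this case $\theta_t=u^jT^k$ on $\g_j$ for $1\le j\le n$. Using the identities
$$p(z)+\frac{\Om_0}2=-\sum_{j=1}^n\frac{e^{jz/n}}{1-e^z}\Om_j, \ \ \ p(z)-\frac{\Om_0}2=\sum_{j=1}^n\frac{e^{-jz/n}}{1-e^{-z}}\Om_{-j},$$
we can rewrite \eqref{family-eq} as an average of the kind introduced in \cite{RF}:
$$E_t(z)=s_k+\sum_{m\in\Z}(T^{km}\ot1)\Bigl(p(z-m\om)+\sgn(m)\frac{\Om_0}2\Bigr).$$
This function has simple poles at $2\pi i\Z+\om\Z$, has residue $\Om$ at $0$, and satisfies $E_t(z+2\pi i)=(\si\ot1)E_t(z)$. Shifting the summation index, we get
$$E_t(z+\om)-(T^k\ot1)E_t(z)=((1-T^k)\ot1)s_k+\frac12((1+T^k)\ot1)\Om_0=0.$$
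It remains to apply the characterization of elliptic $r$-matrices from Sec.\ \ref{poles-sec}.

\noindent
(ii) For $q=0$ formula \eqref{family-eq} becomes \eqref{BD-eq}, so we can apply Lemma \ref{BD-lem}(i).

\noindent
(iii) We have $\Om_1=\sum_ae_a\ot f_a$ and, for $q\neq0$,
$$\theta_te_a=t_ae_{a+k}, \ \ \ \theta_tf_a=(q/t_a)f_{a+k}.$$
The first summand in \eqref{family-eq} contributes for $j=1$, $m=ln+1$, and the second contributes for $j=n-1$, $m=ln-1$. This gives
$$F(z,q)=-\sum_{l\ge0}\frac{q^le^{z/n}}{1-q^{ln+1}e^z}+\sum_{l\ge1}\frac{q^{l(n-1)-1}e^{(1-n)z/n}}{1-q^{ln-1}e^{-z}},$$
and the formula extends to $q=0$ by continuity. Thus $F(z,0)=-e^{z/n}$ for $n\ge3$, and $F(z,0)=e^{-z/2}-e^{z/2}$ for $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $I$ be a proper subset of $\Z/n$. Set $t_a=1$ for $a\in I$, and let the other $t_a$ tend to $0$ through nonzero values. By Lemma \ref{family-lem}(i),(ii), this realizes the solution associated with $I$ as a degeneration.

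Conversely, assume that $r_\nu\to r$ in $\RR$, where the $r_\nu$ are elliptic of type $\pm k$ and $r$ is trigonometric. After a rescaling we have $\La(r)=2\pi i\Z$. By Proposition \ref{cont-prop}(ii), there are primitive elements $\ga_\nu\in\La(r_\nu)$ tending to $2\pi i$. Replacing $r_\nu(z)$ by $\la_\nu r_\nu(\la_\nu z)$, where $\la_\nu=\ga_\nu/2\pi i\to1$, we can assume that $\ga_\nu=2\pi i$.

Complete $2\pi i$ to a basis of $\La(r_\nu)$ by an element $\om_\nu$ with $\operatorname{Re}\om_\nu>0$ and $|\operatorname{Im}\om_\nu|\le\pi$. By Proposition \ref{cont-prop}(i), a finite limit point of $(\om_\nu)$ would be a nonzero element of $2\pi i\Z$ with imaginary part at most $\pi$ in absolute value. This is impossible, so $q_\nu=e^{-\om_\nu}\to0$.

By Sec.\ \ref{poles-sec} and Lemma \ref{family-lem}(i), $r_\nu$ is $G$-conjugate to some $E_t$ with $\prod t_a=q_\nu$. The identity component of the centralizer of $\si$ is $H$. So Lemma \ref{torus-lem} gives, along a subsequence, points $t^{(\nu)}$ with $\prod_at^{(\nu)}_a=q_\nu$ such that $E_{t^{(\nu)}}\to g\cdot r$ for some $g\in G$. By Proposition \ref{cont-prop}(i), the values at any fixed $z\notin2\pi i\Z$ converge. Lemma \ref{family-lem}(iii) now shows that $t^{(\nu)}$ converges to some $t$, and necessarily $\prod t_a=0$. Hence $g\cdot r=E_t$, and we conclude by Lemma \ref{family-lem}(ii).
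\end{proof}

\begin{remark}\label{standard-rem}
For the diagram $A^{(1)}_{n-1}$ we have $(\al,\al)=1/n$, so by \eqref{v-eq} the solutions $r_{\tau,s}$ are already normalized. An equivalence between two of them, as in Lemma \ref{norm-lem}(iii), has $\la=\pm1$ and $g\si g^{-1}=\si^{\pm1}$. Hence $g$ preserves $\h$ and its orthogonal complement, and the parameter $s$ goes to $\pm g\cdot s$. Since $s_k\neq0$ for $n\ge3$, the solution $p(z)$ is not a degeneration of elliptic $r$-matrices for these $n$.
\end{remark}

\subsection{Degenerations of trigonometric solutions}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{BD-lem}(i), $r_{\tau,s,t}$ is equivalent to $r_{\tau,s}$ when all $t_\al$ are nonzero. Letting $t$ tend to the characteristic function of $I$, and $s$ to a point of the closure of $\Sigma$, we get the ``if'' part.

Conversely, assume that $r_\nu\to r$ in $\RR$, where $r_\nu$ is equivalent to $r_{\tau,s_\nu}$ with $s_\nu\in\Sigma$, and $\La(r)=2\pi i\Z$. Rescaling as in the proof of Theorem A, we can assume that $\La(r_\nu)=2\pi i\Z$. Then by Lemma \ref{norm-lem}(iii),
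$$r_\nu(z)=\la_\nu\,g_\nu\cdot\ov r_{\tau,s_\nu}(\la_\nu z), \ \text{ with } \la_\nu=\pm1.$$
Passing to a subsequence and, if necessary, applying $r(z)\mapsto-r(-z)$ to $r$ and to all $r_\nu$, we can assume that $\la_\nu=1$.

By Lemma \ref{BD-lem}(ii), the identity component of the centralizer of $\ov\si$ is $H$. So Lemma \ref{torus-lem} gives, along a subsequence, points $t^{(\nu)}\in\C^{\Ga_1}$ such that $\ov r_{\tau,s_\nu,t^{(\nu)}}\to g\cdot r$ for some $g\in G$. Since $v$ does not depend on $\nu$, the functions $r_{\tau,s_\nu,t^{(\nu)}}(z)-p(z)$ converge for all $z\notin2\pi i\Z$. Their components in $\h\ot\h$ are $s_\nu$, so $s_\nu$ tends to some $s$. Their components in $\g_1\ot\g_{-1}$ are
$$-e^{z/h}(\psi_\nu\ot1)\Om_1+e^{(1-h)z/h}(1\ot\psi_\nu)\Om_1, \ \text{ where } \psi_\nu=\sum_{m\ge1}\theta^m_{t^{(\nu)}}.$$
The two exponentials are linearly independent, so the restrictions of $\psi_\nu$ to $\g_1$ converge. The coefficient of $e_{\tau\al}$ in $\psi_\nu(e_\al)$ is $t^{(\nu)}_\al$, so $t^{(\nu)}$ tends to some $t$. Hence $g\cdot r=\ov r_{\tau,s,t}$, and we conclude by Lemma \ref{BD-lem}(i).
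\end{proof}

\section{Rational degenerations}

\subsection{A necessary condition}

\begin{prop}\label{null-prop}
If a rational $r\in\RR$ is a degeneration of elliptic $r$-matrices, then the closure of the orbit $G\cdot r$ contains $\Om/z$.
\end{prop}

\begin{proof}
Let $r_\nu\to r$ in $\RR$, with $r_\nu$ elliptic. We can assume that all $r_\nu$ have the same type. Let $\ga_\nu$ be a shortest nonzero element of $\La(r_\nu)$. By Proposition \ref{cont-prop}(i), $\la_\nu=2\pi i/\ga_\nu$ tends to $0$. The lattice $\la_\nu\La(r_\nu)$ has $2\pi i$ as a shortest vector, so it has a basis $(2\pi i,\om_\nu)$ with $\operatorname{Re}\om_\nu\ge\sqrt3\pi$. Hence $r_\nu$ is $G$-conjugate to $\la_\nu E_{(u_\nu,\ldots,u_\nu)}(\la_\nu z)$, where $|u_\nu|\le e^{-\sqrt3\pi/n}$. The coefficients $c_0,c_1$ of $E_{(u,\ldots,u)}$ are bounded on this closed disc, so these conjugates of $r_\nu$ tend to $\Om/z$.

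It follows that every $G$-invariant polynomial in $(c_0,c_1)$ takes the same value at $r$ as at the fixed point $\Om/z$. Since $G$ is reductive, this implies the assertion.
\end{proof}

For example, let $n\ge3$ and $0\neq s\in\bigwedge^2\h$. The $r$-matrix $\Om/z+s$ is fixed by a maximal torus, so its orbit is closed. Hence it is not a degeneration of elliptic $r$-matrices.

\subsection{Constant terms for $\ssl_n$}\label{const-sec}

Let $\g=\ssl(V)$, where $\dim V=n\ge3$, so that $\pr(P)=2n\Om$. By Lemma \ref{finite-lem}, an element of $\RR$ is determined by its constant term $c_0$, and convergence in $\RR$ is convergence of constant terms. These terms lie in the kernel of $\mu$ on $\bigwedge^2\g$, which we now describe in terms of $V$.

We write $a\wedge b=a\ot b-b\ot a$. The space $\bigwedge^2\End(V)$ consists of the operators on $V\ot V$ anticommuting with $P$, so
$${\bigwedge}^2\End(V)=\Hom(S^2V,{\bigwedge}^2V)\oplus\Hom({\bigwedge}^2V,S^2V).$$
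Suppose that $R(z)=P/z+\pi+O(z)$, with $\pi\in\bigwedge^2\End(V)$, and that $r=\frac1{2n}\pr R(x-y)$ is an $r$-matrix. By \eqref{gauge-eq}, the constant term of $\ov r$ is
$$\rho-(\ad\mu(\rho)\ot1)\Om, \ \text{ where } \rho=\frac1{2n}\pr(\pi).$$
By \eqref{mu-eq}, this linear function of $\pi$ maps onto the kernel of $\mu$ on $\bigwedge^2\g$. Its own kernel consists of the operators
$$(X\ot1-1\ot X)+(Y\ot1-1\ot Y)P, \ \ X,Y\in\End(V).$$
So we can identify the constant term of $\ov r$ with the class $[\pi]$ in the quotient $\MM$ of $\bigwedge^2\End(V)$ by these operators.

We have $\MM=\MM_+\oplus\MM_-$. Here $\MM_+$ is the quotient of $\Hom(S^2V,\bigwedge^2V)$ by the maps
\begin{equation}\label{trivial-eq}
a\ot b\mapsto Xa\wedge b+Xb\wedge a,
\end{equation}
and $\MM_-$ is the corresponding quotient of $\Hom(\bigwedge^2V,S^2V)$. Inner automorphisms of $\g$ preserve the two summands. The outer automorphism $X\mapsto-X^t$ acts on $\End(V\ot V)$ by transposition, so it exchanges them.

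\begin{lemma}\label{rA-lem}
The function $r_A$ is a rational $r$-matrix. The constant term of $\ov r_A$ is the class in $\MM_+$ of
$$a\ot b\mapsto1\wedge(a-\ell(a))(b-\ell(b)),$$
where $\ell$ is any linear functional on $A$ with $\ell(1)=1$.
\end{lemma}

\begin{proof}
The commutator $[\pi_A^{12},\pi_A^{13}]$ kills $a\ot b\ot c$ if one of the factors is $1$. For $a,b,c\in{\mathfrak m}$ it sends this tensor to $1\ot1\ot abc-1\ot abc\ot1$. Hence the sum of its cyclic permutations vanishes, i.e., $\pi_A$ is a skew-symmetric solution of the constant classical Yang-Baxter equation. (It is an instance of the standard solution attached to a left-symmetric algebra, see \cite{Bai}.) In the equation for $P/(x-y)+\pi_A$ the mixed terms vanish by the invariance of $P$. So $r_A$ is an $r$-matrix, and it is clearly rational.

The displayed map differs from $a\ot b\mapsto1\wedge ab$ by a map of the form \eqref{trivial-eq}, so its class does not depend on $\ell$. For $\ell$ with kernel ${\mathfrak m}$ it is equal to $\pi_A$.
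\end{proof}

Next, we compute the constant term of an elliptic $r$-matrix of type $\pm1$. Take the lattice $\La=\Z+\Z\om$, where now $\operatorname{Im}\om>0$. Let $\vartheta$ be the odd Jacobi theta function, and set
$$\chi=\frac{\vartheta'}{\vartheta}, \ \ \ \Phi(u,z)=\frac{\vartheta'(0)\vartheta(u+z)}{\vartheta(u)\vartheta(z)}.$$
These functions are $1$-periodic in each variable, $\chi$ is odd, $\Phi$ is symmetric, and
\begin{equation}\label{theta-eq}
\chi(u+\om)=\chi(u)-2\pi i, \ \ \ \Phi(u+\om,z)=e^{-2\pi iz}\Phi(u,z), \ \ \ \Phi(u,z)=\frac1z+\chi(u)+O(z).
\end{equation}
Let $\Theta$ be the $n$-dimensional space of entire functions with $f(x+1)=f(x)$ and $f(x+\om)=e^{-2\pi inx}f(x)$. We denote by $\ev(x)\in\Theta^*$ the evaluation at $x$, and set $D=\partial_x-\partial_y$.

\begin{lemma}\label{theta-lem}
There is a map $\pi_\om\in\Hom(S^2\Theta^*,\bigwedge^2\Theta^*)$ such that
\begin{equation}\label{FO-eq}
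\pi_\om(\ev(x)\ot\ev(y))=\Bigl(\chi(x-y)-\frac Dn\Bigr)\,\ev(x)\wedge\ev(y).
\end{equation}
The constant terms of normalized elliptic $r$-matrices of type $\pm1$ for $\ssl(V)$ are the classes $\la[g\cdot\pi_\om]\in\MM_+$, where $\la\in\C^*$ and $g:\Theta^*\to V$ is an isomorphism, together with their images in $\MM_-$ under an outer automorphism.
\end{lemma}

\begin{proof}
We use the classical limit of the Shibukawa-Ueno operator \cite{SU}, restricted to theta functions as in Felder-Pasquier \cite{FP}. Think of $F\in\Theta\ot\Theta$ as a function of $(x,y)$, and set
$$(R(z)F)(x,y)=-\Phi(u,-z)F\Bigl(y-\frac zn,x+\frac zn\Bigr)+\Bigl(\chi(u)-\frac Dn\Bigr)F(x,y), \ \ \ u=x-y+\frac zn.$$
By \eqref{theta-eq}, each of the two terms has the same quasi-periodicity in $x$ and $y$ as $F$. Their poles along $u=0$ cancel, and hence so do their poles along $u\in\La$. Thus $R(z)$ is an operator on $\Theta\ot\Theta$, with at most simple poles at $z\in\La$ and no other poles. Expanding at $z=0$, we get
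\begin{equation}\label{R-exp-eq}
R(z)=\frac Pz+\Bigl(\chi(x-y)-\frac Dn\Bigr)(1-P)+O(z).
\end{equation}

Consider the operators $Bf(x)=f(x+1/n)$ and $Cf(x)=e^{2\pi ix}f(x+\om/n)$ on $\Theta$. They satisfy $BC=e^{2\pi i/n}CB$. Conjugation by $B\ot1$ (resp., $C\ot1$) shifts $u$ by $1/n$ (resp., $\om/n$). Using the identity $\Phi(u,-z-\om)=e^{2\pi iu}\Phi(u,-z)$, we find
$$(B\ot1)R(z)(B\ot1)^{-1}=R(z+1), \ \ \ (C\ot1)R(z)(C\ot1)^{-1}=R(z+\om)+\frac{2\pi i}n.$$
The scalar is killed by $\pr$. So by Sec.\ \ref{poles-sec}, $\frac1{2n}\pr R(z)$ is a normalized elliptic $r$-matrix of type $\pm1$ for $\ssl(\Theta)$, and its transpose is one for $\ssl(\Theta^*)$.

The transpose of the constant term in \eqref{R-exp-eq} is given by \eqref{FO-eq}. The right-hand side of \eqref{FO-eq} is symmetric in $x,y$ and lies in $\bigwedge^2\Theta^*$, which proves the first assertion. The second follows from Sec.\ \ref{poles-sec} and Lemma \ref{norm-lem}(iii), since every lattice is proportional to some $\Z+\Z\om$.
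\end{proof}

The tensor $\pi_\om$ is a form of the Feigin-Odesskii Poisson bracket of an elliptic normal curve \cite{FO}. We will only use formula \eqref{FO-eq}.

\subsection{Connection with smoothable algebras}

Let $A$ be a commutative algebra of dimension $n\ge3$ as before, and let $L_a$ denote multiplication by $a$. Set $\ell_A(a)=\tr(L_a)/n$ and $W_A=\ker\ell_A$. For $a,b\in W_A$ write
$$ab=\xi_A(a,b)+\beta_A(a,b)\cdot1, \ \text{ with } \xi_A(a,b)\in W_A.$$
For a commutative product $\xi$ on a vector space we write $\xi_a=\xi(a,\cdot)$. Computing $\tr(L_a)=0$ and $\tr(L_aL_b)=\tr(L_{ab})$ in the decomposition $A=\C\oplus W_A$, we get for $\xi=\xi_A$ and $a,b\in W_A$
\begin{equation}\label{trace-eq}
\tr(\xi_a)=0, \ \ \ (n-2)\beta_A(a,b)=\tr(\xi_a\xi_b).
\end{equation}

Let us call a product on an $(n-1)$-dimensional space {\it split} if it is isomorphic to $\xi_{\C^n}$. A nonzero multiple of a split product is split. By \eqref{trace-eq}, the multiplication of $A$ is a continuous function of $\xi_A$. Conversely, $\xi_A$, viewed as a product on $A/\C\cdot1$, is a continuous function of the multiplication. Hence {\it $A$ is smoothable if and only if $\xi_A$ is a limit of split products}.

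If $\eps_i$ are the minimal idempotents of $\C^n$, then the elements $w_i=\eps_i-1/n$ span $W_{\C^n}$, and $\xi=\xi_{\C^n}$ satisfies
\begin{equation}\label{split-eq}
\sum_iw_i=0, \ \ \ \xi(w_i,w_j)=-\frac1n(w_i+w_j) \ \text{ for } i\neq j.
\end{equation}
These relations also determine $\xi(w_i,w_i)$. So a product on an $(n-1)$-dimensional space is split as soon as there are spanning vectors $w_1,\ldots,w_n$ satisfying \eqref{split-eq}.

For $\pi\in\Hom(S^2V,\bigwedge^2V)$ and $0\neq\ell\in V^*$, define a commutative product on $W=\ker\ell$ by
$$\xi_{\pi,\ell}(a,b)=(\ell\ot1)\,\pi(a\ot b).$$
It takes values in $W$ because $\pi(a\ot b)$ is skew-symmetric.

\begin{lemma}\label{section-lem}
If the function $\ell\in\Theta$ has simple zeros, then $\xi_{\pi_\om,\ell}$ is split.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_n$ be the zeros of $\ell$ modulo $\La$, and set $w_i=\ev(x_i)/\ell'(x_i)\in W$. These vectors span $W$, since an element of $\Theta$ vanishing at all $x_i$ is proportional to $\ell$. The residue theorem for the elliptic functions $f/\ell$, where $f\in\Theta$, gives $\sum w_i=0$. Applying $\ell\ot1$ to \eqref{FO-eq} at $(x_i,x_j)$, where $i\neq j$, we get
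$$\xi_{\pi_\om,\ell}(\ev(x_i),\ev(x_j))=-\frac1n\bigl(\ell'(x_i)\ev(x_j)+\ell'(x_j)\ev(x_i)\bigr).$$
Dividing by $\ell'(x_i)\ell'(x_j)$ gives \eqref{split-eq}.
\end{proof}

\begin{proof}[Proof of Theorem C(i)]
Set $V=A$, $\ell=\ell_A$ and $W=W_A$, and let $a\mapsto a_W$ be the projection to $W$ along $1$. Let ${\mathcal Y}\sub\MM$ be the closure of the set of constant terms of normalized elliptic $r$-matrices of type $\pm1$. Let ${\mathcal S}\sub\Hom(S^2W,W)$ be the closure of the set of split products. Define a linear map $\iota:\Hom(S^2W,W)\to\MM_+$ by
$$\iota(\xi)=[\,a\ot b\mapsto1\wedge\xi(a_W,b_W)\,].$$
By Lemma \ref{rA-lem}, the constant term of $\ov r_A$ is $\iota(\xi_A)$. So we have to show that $\iota(\xi_A)\in{\mathcal Y}$ if and only if $\xi_A\in{\mathcal S}$.

First, we check that $\iota({\mathcal S})\sub{\mathcal Y}$. Let $\xi$ be a split product on $W$. By Lemma \ref{section-lem}, there is an isomorphism $g:\Theta^*\to V$ such that $\pi=g\cdot\pi_\om$ satisfies $\xi_{\pi,\ell}=\xi$. Let $g_\la\in\GL(V)$ be the identity on $W$ and multiply the unit of $A$ by $\la^{-1}$. As $\la\to0$, the operator $g_\la^{-1}$ tends to the projection to $W$. The operator $\la\,g_\la\ot g_\la$ on $\bigwedge^2V$ tends to the projection to $1\wedge W$ along $\bigwedge^2W$. Hence $\la[g_\la\cdot\pi]\to\iota(\xi)$, and $\iota(\xi)\in{\mathcal Y}$ by Lemma \ref{theta-lem}. Passing to the closure, we get the ``if'' part.

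For the converse, define a linear map $\kappa:\MM\to\Hom(S^2W,W)$ to be zero on $\MM_-$, and on $\MM_+$ by
$$\kappa[\pi](a,b)=\xi(a,b)-\frac1n\bigl(\tr(\xi_a)b+\tr(\xi_b)a\bigr), \ \text{ where } \xi=\xi_{\pi,\ell}.$$
It is well defined: for the map \eqref{trivial-eq} we have $\xi(a,b)=\ell(Xa)b+\ell(Xb)a$ and $\tr(\xi_a)=n\ell(Xa)$, so the right-hand side vanishes. By \eqref{trace-eq}, $\kappa(\iota(\xi_A))=\xi_A$.

For a dense set of isomorphisms $g:\Theta^*\to V$ the function $\ell\circ g\in\Theta$ has simple zeros. For such $g$ the product $\kappa(\la[g\cdot\pi_\om])$ is split, by Lemma \ref{section-lem} and \eqref{trace-eq}. By continuity it lies in ${\mathcal S}$ for all $g$. Also, $\kappa(\MM_-)=0\in{\mathcal S}$. So Lemma \ref{theta-lem} gives $\kappa({\mathcal Y})\sub{\mathcal S}$. Hence $\iota(\xi_A)\in{\mathcal Y}$ implies $\xi_A\in{\mathcal S}$.
\end{proof}

\subsection{Rational solutions that are not degenerations}

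\begin{prop}\label{dim-prop}
Let $\g$ have rank $l\ge2$. The elements of $\RR$ that are degenerations of elliptic or trigonometric $r$-matrices are contained in a closed subvariety of dimension at most
$$N(\g)=\dim\g+1+\binom l2.$$
\end{prop}

\begin{proof}
By Proposition \ref{cont-prop}(iii), the set $U\sub\RR$ of non-rational $r$-matrices is open in the classical topology. By Lemma \ref{norm-lem}(iii) and the Belavin-Drinfeld classification, $U$ is the union of the images of finitely many holomorphic maps. Their sources are the manifolds $G\times\C^*\times S_\tau$ and, for $\g=\ssl_n$, copies of $G\times\C^*\times\{\operatorname{Re}\om>0\}$. All of these have dimension $\le N(\g)$.

If an irreducible component of $\RR$ meets $U$, then a nonempty open subset of its smooth locus is covered by these images. So its dimension is at most $N(\g)$. The union of all such components is closed and contains $U$, hence it contains the closure of $U$.
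\end{proof}

\begin{proof}[Proof of Theorem C(ii)]
Let ${\mathfrak a}\sub\g$ be an abelian subalgebra of dimension $d$. For every $c\in\bigwedge^2{\mathfrak a}$ the function $\Om/z+c$ is a normalized rational $r$-matrix. These solutions form a linear subspace of $\RR$ of dimension $\binom d2$. By Proposition \ref{dim-prop}, a generic one is not a degeneration of elliptic or trigonometric $r$-matrices, provided
$$\binom d2>N(\g).$$
Using abelian nilradicals of parabolic subalgebras, together with the inclusions $D_l\sub B_l$ and $E_7\sub E_8$, we can take
\begin{itemize}
\item $d=\lfloor(l+1)^2/4\rfloor$ in type $A_l$;
\item $d=l(l-1)/2$ in types $B_l$, $C_l$, $D_l$;
\item $d=16$ in type $E_6$, and $d=27$ in types $E_7$, $E_8$.
\end{itemize}
For $l\ge6$ the required inequality holds in each case. The closest case is $A_6$, where it reads $66>64$.
\end{proof}

\end{document}
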